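\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}^{\rm M}_Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[An elementary ionization bound in M\"uller theory]{An elementary proof of the ionization bound in M\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank, Nam and Van Den Bosch showed that an atom of nuclear charge $Z$ has at most $Z+C$ electrons in M\"uller theory, with $C$ independent of $Z$. We give a short proof which needs no Thomas--Fermi theory, no semiclassical asymptotics and no induction over length scales. The main step compares the minimizer with two trial states: in one the outer electrons are deleted, and in the other they are replaced by a thin neutralizing shell.
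\end{abstract}

\maketitle

\section{Introduction}

The ionization conjecture asserts that the negative charge which an atom can carry stays bounded as the nuclear charge grows. It was proved in Thomas--Fermi theory by Lieb and Simon \cite{LS}, in Thomas--Fermi--von Weizs\"acker theory by Benguria and Lieb \cite{BL}, and in reduced and full Hartree--Fock theory by Solovej \cite{S91,S03}. Frank, Nam and Van Den Bosch then treated the Thomas--Fermi--Dirac--von Weizs\"acker model \cite{FNV-TFDW} and the M\"uller model \cite{FNV}. The purpose of this paper is to give an elementary proof of the last of these results.

By a \emph{density matrix} we mean an operator $0\le\gamma\le1$ on $L^2(\R^3)$ with finite trace and finite kinetic energy $T(\gamma)=\Tr(-\Delta\gamma)$. Its density is $\rho_\gamma(x)=\int|\gamma^{1/2}(x,y)|^2\dd y$. The M\"uller functional \cite{Mueller} of an atom with nuclear charge $Z$ is
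$$
\cE(\gamma)=T(\gamma)+U(\rho_\gamma)-X(\gamma^{1/2}),
$$
where the electrostatic and exchange terms are
\begin{align*}
U(\rho)&=-\int\frac{Z\rho(x)}{|x|}\dd x+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y,\\
X(B)&=\frac12\iint\frac{|B(x,y)|^2}{|x-y|}\dd x\dd y .
\end{align*}
For real numbers $Z>0$ and $N>0$ we consider
\begin{equation}\label{eq:min}
E_Z^{\rm M}(N)=\inf\big\{\cE(\gamma)\,|\,\gamma\text{ is a density matrix},\ \Tr\gamma=N\big\}.
\end{equation}
A minimizer exists when $N\le Z$ \cite{FLSS}. The following is the main theorem of \cite{FNV}.

\begin{theorem}[Ionization bound]\label{thm:main}
Let $Z>0$ and $N>0$. If the infimum \eqref{eq:min} is attained, then $N\le Z+C$ with a universal constant $C$.
\end{theorem}

The proof in \cite{FNV} combines a bound on the number of exterior electrons with Solovej's multiscale comparison with Thomas--Fermi theory. The same authors later gave a shorter proof \cite{FNV-short}, the simplest one known to us, which exploits the spherical symmetry of the minimizing density. Both proofs require semiclassical estimates with the sharp constant, an exterior Thomas--Fermi problem, the Sommerfeld asymptotics of its solution, and a bootstrap from the scale $Z^{-1/3}$ to the scale $1$. We also use spherical symmetry, but none of these four ingredients.

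Let us describe the argument. Let $\rho_0$ be the density of a minimizer. We write $Q=N-Z$ for the excess charge, and
\begin{equation}\label{eq:num}
\nu(r)=Z-\int_{|x|<r}\rho_0,\qquad m(r)=\int_{|x|>r}\rho_0=Q+\nu(r)
\end{equation}
for the screened nuclear charge and the number of exterior electrons. Assuming $Q>0$, we prove two statements.
\begin{enumerate}
\item If $R\le1$ and $\nu(R)\ge0$, then $m(R)\le CR^{-3}$ (Lemma \ref{lem:count}).
\item If $Z\ge1$, then $\nu(R)>0$ at a universal radius $R\le 1$ (Lemma \ref{lem:positive}).
\end{enumerate}
Together they give $Q\le m(R)\le C$.

Both statements come from one inequality, Lemma \ref{lem:shell}. Suppose that the ball of radius $r$ carries the net charge $z\ge0$. If we delete all electrons outside it, the energy left in the exterior is that of the electric field, which is of order $z^2/r$. If we also add $z$ electrons in a shell of thickness $\delta r$, it is at most of order $\delta z^2/r+(z+z^{5/3})/(\delta r)^2$. The second option is much cheaper when $z\gg r^{-3}$, and this is the reason for (1). When $z=\eps r^{-3}$ with $\eps$ small, the first option and the Pauli principle allow only about $\eps^{6/5}r^{-3}$ electrons between the radii $r$ and $2r$. These are too few to screen the charge $z$, and this is the reason for (2).

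Several ideas below are taken from earlier work. Studying the screened charge on the scale $r^{-3}$ by replacing the exterior of a minimizer goes back to Solovej \cite{S91,S03}. The properties of the exchange term in Section \ref{sec:tools}, including the dilution argument in Lemma \ref{lem:binding}, are in substance due to Frank, Lieb, Seiringer and Siedentop \cite{FLSS}. Integrating a binding inequality over the position of the cut is the method of \cite{NV,FKN,FNV-TFDW,FNV}, and in Lemma \ref{lem:exterior} we bound the exchange across the cut as in \cite{FNV}. Neutralizing a ball by a charged shell is a familiar device for Coulomb systems, and selecting a scale by maximizing a weighted quantity is standard in regularity theory. Finally, a recent preprint of OpenAI \cite{OpenAI} gives a uniform bound on the excess charge in many-body Schr\"odinger theory, under strict binding. It also combines upper screening bounds with the outward propagation of a positive field, which it achieves by means of local Thomas--Fermi problems. What is new here, as far as we know, is that two crude trial states suffice for both tasks.

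We do not recover the finer Thomas--Fermi asymptotics of the screened potential and of the radius in \cite[Theorems 2 and 3]{FNV}. Since we rely on spherical symmetry, we also do not cover the non-convex models of \cite{S03,Kehle}. Apart from textbook facts, the only result we use without proof is the concavity theorem of Wigner and Yanase, which is stated in the proof of Lemma \ref{lem:exchange}.

\emph{Convention.} From now on $\gamma_0$ is a minimizer for \eqref{eq:min} with $Q=N-Z>0$, and $\rho_0=\rho_{\gamma_0}$. The letter $C$ denotes universal constants which may change from line to line. In particular, they never depend on the parameters $\delta$ and $\eps$ below.

\section{Cutting and filling density matrices}\label{sec:tools}

The facts in this section are known. We include their short proofs.

\subsection{The exchange term}

If two density matrices have densities with disjoint supports, then their sum is a density matrix and its square root is the sum of their square roots. Hence their exchange energies add. We will also need the following properties; for (i) and (iii) see \cite[Lemma 3 and Section I.C]{FLSS}.

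\begin{lemma}\label{lem:exchange}
Let $\gamma$ be a density matrix and let $\chi:\R^3\to[0,1]$ be Lipschitz.
\begin{enumerate}
\item[(i)] We have $X(\chi\gamma^{1/2}\chi)\le X((\chi\gamma\chi)^{1/2})$.
\item[(ii)] We have
\begin{equation}\label{eq:hydrogen}
\iint\frac{\chi(x)^2|\gamma^{1/2}(x,y)|^2}{|x-y|}\dd x\dd y\le\frac12T(\chi\gamma\chi)+\frac12\int\chi^2\rho_\gamma .
\end{equation}
\item[(iii)] The minimizing density $\rho_0$ is radial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_{a,t}$ be the characteristic function of the ball with center $a$ and radius $t$. The Fefferman--de la Llave formula \cite{FdL},
$$
\frac1{|x-y|}=\frac1\pi\int_0^\infty\int_{\R^3}P_{a,t}(x)P_{a,t}(y)\dd a\,\frac{\mathrm{d}t}{t^5},
$$
shows that for every self-adjoint Hilbert--Schmidt operator $B$,
\begin{equation}\label{eq:FdL}
X(B)=\frac1{2\pi}\int_0^\infty\int_{\R^3}\Tr(BP_{a,t}BP_{a,t})\dd a\,\frac{\mathrm{d}t}{t^5}.
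\end{equation}
Thus $0\le B\le B'$ implies $X(B)\le X(B')$. Since $(\chi\gamma^{1/2}\chi)^2\le\chi\gamma\chi$ and the square root is operator monotone, we obtain (i).

For (ii) we apply the hydrogen bound $|x-y|^{-1}\le\frac12(-\Delta_x+1)$ to the function $x\mapsto\chi(x)\gamma^{1/2}(x,y)$ and integrate over $y$.

The Wigner--Yanase theorem \cite{WY,Lieb} states that, for bounded self-adjoint $P$, the map $\gamma\mapsto\Tr(\gamma^{1/2}P\gamma^{1/2}P)$ is concave on non-negative trace class operators. By \eqref{eq:FdL}, $T(\gamma)-X(\gamma^{1/2})$ is convex in $\gamma$. Since $U$ is strictly convex, all minimizers have the same density. Every rotation of $\gamma_0$ is a minimizer, so (iii) follows.
\end{proof}

\subsection{The Pauli principle}

We only need the order of magnitude of the kinetic energy of confined fermions.

\begin{lemma}\label{lem:pauli}
{\rm (i)} For every density matrix $\gamma$ and every $L>0$,
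\begin{equation}\label{eq:pauli}
\int_{|x|<L}\rho_\gamma\le C\big(L^2\,T(\gamma)\big)^{3/5}.
\end{equation}
{\rm (ii)} For every $z\ge0$ and every cube of side $L$ there is a density matrix $\tau$, with density supported in the cube, such that $\Tr\tau=z$ and $T(\tau)\le CL^{-2}(z+z^{5/3})$.
\end{lemma}

\begin{proof}
Part (i) is a weak form of the Lieb--Thirring inequality \cite{LT}, and we prove it by splitting momenta as in \cite{Rumin}. Let $P=P_{0,L}$ and let $\Pi$ be the spectral projection of $-\Delta$ onto $[0,k^2]$. Since $\gamma\le1$, we have in Hilbert--Schmidt norm
$$
\|P\gamma^{1/2}\|_2\le\|P\Pi\|_2+\|(1-\Pi)\gamma^{1/2}\|_2\le C(Lk)^{3/2}+k^{-1}T(\gamma)^{1/2}.
$$
We choose $k^5=L^{-3}T(\gamma)$ and take the square.

For (ii), let $z>0$ and $n=\lceil z^{1/3}\rceil$. We give the occupation number $z/n^3\le1$ to each of the $n^3$ lowest Dirichlet eigenfunctions of the cube. Their eigenvalues are at most $3\pi^2n^2/L^2$.
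\end{proof}

\subsection{Moving electrons to infinity}

Both $T(\gamma)$ and $X(\gamma^{1/2})$ are homogeneous of degree one in $\gamma$. Electrons at infinity can therefore get rid of their Coulomb repulsion while keeping their exchange energy.

\begin{lemma}[Binding inequality]\label{lem:binding}
Let $\gamma_1,\gamma_2$ be density matrices such that $\rho_{\gamma_1}$ has compact support and $\Tr\gamma_1+\Tr\gamma_2\le N$. Then
$$
\cE(\gamma_0)\le\cE(\gamma_1)+T(\gamma_2)-X(\gamma_2^{1/2}).
$$
\end{lemma}

\begin{proof}
We may assume that $\rho_{\gamma_2}$ has compact support. Indeed, if we replace $\gamma_2$ by $\chi\gamma_2\chi$ with a cut-off $\chi$ on a length scale tending to infinity, then the kinetic energy converges, and by Lemma \ref{lem:exchange} (i) no exchange energy is lost in the limit. We may also assume that $\Tr\gamma_1+\Tr\gamma_2=N$. Indeed, by Lemma \ref{lem:pauli} (ii) the missing trace can be added to $\gamma_2$ in a large distant cube, which costs arbitrarily little kinetic energy and does not decrease $X(\gamma_2^{1/2})$.

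Now we add to $\gamma_1$ a total of $n$ translates of $\gamma_2/n$, far from each other and from the origin. This is a density matrix of trace $N$. As the distances tend to infinity, its energy tends to
$$
\cE(\gamma_1)+T(\gamma_2)-X(\gamma_2^{1/2})+\frac1{2n}\iint\frac{\rho_{\gamma_2}(x)\rho_{\gamma_2}(y)}{|x-y|}\dd x\dd y .
$$
The lemma follows as $n\to\infty$.
\end{proof}

\subsection{Radial densities and cut-offs}

Let $\rho$ be the density of a density matrix, assume that it is radial, and put $\nu_\rho(t)=Z-\int_{|x|<t}\rho$. Newton's theorem and an integration by parts give
\begin{equation}\label{eq:newton}
U(\rho)=-\int\frac{\nu_\rho(|x|)}{|x|}\rho(x)\dd x=\frac12\int_0^\infty\frac{\nu_\rho(t)^2-Z^2}{t^2}\dd t .
\end{equation}
There is no boundary term at $t=0$ because $\rho/|x|$ is integrable. The functions $\nu=\nu_{\rho_0}$ and $m$ from \eqref{eq:num} are continuous and non-increasing, and $\nu(t)\to-Q$ as $t\to\infty$. We measure the energy of the exterior electric field by
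$$
F(r)=\int_r^\infty\frac{\nu(t)^2}{t^2}\dd t .
$$

Let $\theta(u)=\frac\pi2\min\{1,\max\{u,0\}\}$. For $\ell,s>0$ we define
$$
f_{\ell,s}(x)=\cos\theta\Big(\frac{|x|-\ell}{s}\Big),\qquad g_{\ell,s}(x)=\sin\theta\Big(\frac{|x|-\ell}{s}\Big).
$$
Thus $f=f_{\ell,s}$ vanishes for $|x|\ge\ell+s$, $g=g_{\ell,s}$ vanishes for $|x|\le\ell$, and $f^2+g^2=1$. The IMS formula reads
\begin{equation}\label{eq:IMS}
T(f\gamma_0f)+T(g\gamma_0g)=T(\gamma_0)+\frac{\pi^2}{4s^2}\int_{\ell<|x|<\ell+s}\rho_0 .
\end{equation}

\section{Exterior bound on the excess charge}

We first show that $Q$ is controlled by the energy and the number of electrons outside a ball.

\begin{lemma}\label{lem:exterior}
Let $0<r\le1$ and let $\chi:\R^3\to[0,1]$ be Lipschitz with $\chi(x)=1$ for $|x|\ge r$. Then
$$
Q^2\le 2r\big(T(\chi\gamma_0\chi)+F(r)\big)+\frac Cr\int\chi^2\rho_0 .
$$
\end{lemma}

\begin{proof}
For $\ell>r$ let $f=f_{\ell,r}$ and $g=g_{\ell,r}$. We apply Lemma \ref{lem:binding} with $\gamma_1=f\gamma_0f$ and $\gamma_2=g\gamma_0g$. By \eqref{eq:IMS} and Lemma \ref{lem:exchange} (i), this yields
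\begin{equation}\label{eq:cut}
\begin{split}
U(\rho_0)-U(f^2\rho_0)&\le\frac{\pi^2}{4r^2}\int_{\ell<|x|<\ell+r}\rho_0\\
&\quad+\iint\frac{g(x)^2f(y)^2|\gamma_0^{1/2}(x,y)|^2}{|x-y|}\dd x\dd y .
\end{split}
\end{equation}
On the other hand, since $\nu_{f^2\rho_0}\ge\nu$, the first identity in \eqref{eq:newton} gives
\begin{equation}\label{eq:cut-lower}
U(\rho_0)-U(f^2\rho_0)\ge-\int\frac{g(x)^2\,\nu(|x|)}{|x|}\rho_0(x)\dd x .
\end{equation}
We integrate the right sides of \eqref{eq:cut} and \eqref{eq:cut-lower} over $\ell\in(r,\infty)$.

We begin with \eqref{eq:cut-lower}. For $t=|x|\ge r$ we have
$$
G(t):=\int_r^\infty g_{\ell,r}(x)^2\dd\ell=\int_0^{t-r}\sin^2\theta(u/r)\dd u .
$$
This function satisfies $G(r)=0$, $0\le G'\le1$ and $t-2r\le G(t)\le t$. Hence $G(t)/t\to1$ as $t\to\infty$, and $(G(t)/t)'\le2r/t^2$. Fubini's theorem applies because $\nu$ and $G(t)/t$ are bounded, and the integral of the right side of \eqref{eq:cut-lower} equals
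$$
\int_r^\infty\frac{G(t)}t\,\nu(t)\nu'(t)\dd t
=\frac{Q^2}2-\frac12\int_r^\infty\Big(\frac{G(t)}t\Big)'\nu(t)^2\dd t
\ge\frac{Q^2}2-rF(r).
$$

In \eqref{eq:cut}, the first term integrates to at most $\pi^2m(r)/(4r)$. In the second term, $g(x)f(y)$ vanishes unless $|y|-r<\ell<|x|$. Therefore $\int_r^\infty g(x)^2f(y)^2\dd\ell$ is at most $|x-y|+r$, and it vanishes for $|x|\le r$. Altogether,
$$
\frac{Q^2}2-rF(r)\le\frac{\pi^2}{4r}m(r)+m(r)+r\iint\frac{\chi(x)^2|\gamma_0^{1/2}(x,y)|^2}{|x-y|}\dd x\dd y .
$$
We conclude by \eqref{eq:hydrogen}, using $m(r)\le\int\chi^2\rho_0$ and $r\le1$.
\end{proof}

The choice $\chi=1$ gives rough bounds, which already settle the case of bounded $Z$.

\begin{corollary}\label{cor:rough}
We have $N\le C(1+Z)$ and $T(\gamma_0)\le C(1+Z)^{7/3}$.
\end{corollary}

\begin{proof}
Put $T_0=T(\gamma_0)$ and $r=(1+Z)^{-1/3}$, so that $Z\le r^{-3}$. By \eqref{eq:pauli},
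$$
Z^2-\nu(t)^2\le2Z(Z-\nu(t))\le CZ\,T_0^{3/5}t^{6/5}.
$$
We insert this into \eqref{eq:newton} for $t<r$. We also use $X(\gamma_0^{1/2})\le(T_0+N)/4$, which is \eqref{eq:hydrogen} with $\chi=1$, and $\cE(\gamma_0)\le0$, which is Lemma \ref{lem:binding} with $\gamma_1=\gamma_2=0$. We obtain
$$
0\ge\frac34T_0-\frac N4+\frac12F(r)-\frac12r^{-7}-C\,T_0^{3/5}(r^{-7})^{2/5}.
$$
By Young's inequality, $T_0+F(r)\le C(N+r^{-7})$. Now Lemma \ref{lem:exterior} with $\chi=1$ gives
$$
N^2\le2Z^2+2Q^2\le C(r^{-6}+N/r).
$$
Thus $N\le Cr^{-3}$, and consequently $T_0\le Cr^{-7}$.
\end{proof}

\section{Screening by a thin shell}

We now cut the minimizer between the radii $r$ and $(1+\delta)r$, where $0<\delta\le1/2$. The net charge of the inner part and the energy of the outer part are measured by
$$
z_\delta(r)=Z-\int f_{r,\delta r}^2\,\rho_0,\qquad W_\delta(r)=T(g_{r,\delta r}\,\gamma_0\,g_{r,\delta r})+F(r).
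$$
The function $z_\delta$ is continuous and satisfies
\begin{equation}\label{eq:order}
\nu(2r)\le z_\delta(r)\le\nu(r)\le m(r).
\end{equation}
The next lemma is the central estimate of the paper.

\begin{lemma}[Screening estimate]\label{lem:shell}
Let $0<r\le1$ and $0<\delta\le1/2$. If $z=z_\delta(r)\ge0$, then
$$
W_\delta(r)\le\min\Big\{\frac{z^2}r,\ \frac{Cz^{5/3}}{(\delta r)^2}\Big\}+\frac{2\delta\,m(r)^2}r+\frac{C\,m(r)}{(\delta r)^2}.
$$
\end{lemma}

\begin{proof}
Write $f=f_{r,\delta r}$ and $g=g_{r,\delta r}$. Let $\tau$ be a density matrix with $\Tr\tau\le z$ whose density is radial and supported in the shell
$$
S=\{(1+\delta)r<|x|<(1+2\delta)r\}.
$$
Then $\gamma=f\gamma_0f+\tau$ is a density matrix with $\Tr\gamma\le Z<N$. By Lemma \ref{lem:binding} with $\gamma_2=0$, we have $\cE(\gamma_0)\le\cE(\gamma)$. We compare the three terms of the energy.

For the kinetic term, \eqref{eq:IMS} gives
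$$
T(\gamma)-T(\gamma_0)\le T(\tau)-T(g\gamma_0g)+\frac{\pi^2m(r)}{4(\delta r)^2}.
$$
For the exchange term, we have $X(\gamma^{1/2})\ge X((f\gamma_0f)^{1/2})\ge X(f\gamma_0^{1/2}f)$. Since $1-f(x)^2f(y)^2\le g(x)^2+g(y)^2$, it follows from \eqref{eq:hydrogen} that
$$
X(\gamma_0^{1/2})-X(\gamma^{1/2})\le\frac12T(g\gamma_0g)+\frac12m(r).
$$
For the electrostatic term, note that $\nu_{\rho_\gamma}(t)$ equals $\nu(t)$ for $t\le r$ and equals $z-\Tr\tau\ge0$ for $t\ge(1+2\delta)r$. By monotonicity, it lies in $[0,m(r)]$ for the remaining values of $t$. So the second identity in \eqref{eq:newton} gives
$$
U(\rho_\gamma)-U(\rho_0)\le\frac{(z-\Tr\tau)^2}{2r}+\frac{\delta\,m(r)^2}r-\frac12F(r).
$$
The three left sides add up to $\cE(\gamma)-\cE(\gamma_0)\ge0$. Therefore
$$
W_\delta(r)\le\frac{(z-\Tr\tau)^2}r+2T(\tau)+\frac{2\delta\,m(r)^2}r+\frac{C\,m(r)}{(\delta r)^2}.
$$

The choice $\tau=0$ gives the first bound in the minimum. For the second, we take the density matrix of trace $z$ from Lemma \ref{lem:pauli} (ii) in a cube of side $\delta r/2$ contained in $S$, and let $\tau$ be its average over all rotations. Then $\Tr\tau=z$ and $T(\tau)\le C(\delta r)^{-2}(z+z^{5/3})$. Since $z\le m(r)$, this proves the lemma.
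\end{proof}

\section{Counting the outer electrons}

In this section we use the second bound in the minimum in Lemma \ref{lem:shell}.

\begin{lemma}\label{lem:count}
If $0<R\le1$ and $\nu(R)\ge0$, then $m(R)\le CR^{-3}$.
\end{lemma}

\begin{proof}
Let $t=2r\in(0,R]$ be a point where $t^3m(t)$ attains its maximum over $[0,R]$, and put $M=m(2r)$. It suffices to show that $M\le Cr^{-3}$. By the choice of $r$ and by \eqref{eq:order}, for every $\delta\in(0,1/2]$,
$$
0\le\nu(2r)\le z_\delta(r)\le m(r)\le8M .
$$

We bound the two terms in $M=Q+\nu(2r)$ separately. Since $\nu\ge\nu(2r)\ge0$ on $[r,2r]$, we have $\nu(2r)^2\le2rF(r)\le 2rW_\delta(r)$. Lemma \ref{lem:exterior}, at radius $2r$ and with $\chi=g_{r,\delta r}$, gives $Q^2\le4rW_\delta(r)+CM/r$. Hence, by Lemma \ref{lem:shell},
$$
M^2\le12\,rW_\delta(r)+\frac{CM}r\le C\delta M^2+C\,\frac{M^{5/3}+M}{\delta^2r}.
$$
We take for $\delta$ a universal constant so small that the first term on the right is at most $M^2/2$. Then $M^2\le C(M^{5/3}+M)/r$, and therefore $M\le C\max\{r^{-3},r^{-1}\}=Cr^{-3}$.
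\end{proof}

\section{Positivity of the screened charge}

Next we use the first bound in the minimum in Lemma \ref{lem:shell} to show that the nucleus cannot be completely screened within a small ball.

\begin{lemma}\label{lem:positive}
There is a universal constant $R\in(0,1]$ such that $\nu(R)>0$ whenever $Z\ge1$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1/2]$ be a small universal constant, to be fixed below, and let $\delta=\eps^2$. We will show that $R=\eps^3$ has the required property.

\smallskip
\noindent{\bf Step 1.} We select a radius. By \eqref{eq:order}, \eqref{eq:pauli} and Corollary \ref{cor:rough},
$$
z_\delta(t)\ge\nu(2t)\ge Z-Ct^{6/5}Z^{7/5},\qquad\forall t>0.
$$
Hence there is a universal $c>0$, independent of $\delta$, such that $z_\delta(t)\ge Z/2=(c^3/2)\,t^{-3}$ at $t=cZ^{-1/3}$. We require $\eps\le c^3/2$. Since $z_\delta$ is continuous and tends to $-Q<0$ at infinity, there is a largest $r>0$ with $z_\delta(r)\ge\eps r^{-3}$. It satisfies
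\begin{equation}\label{eq:last}
z_\delta(r)=\eps r^{-3},\qquad z_\delta(2r)<\frac\eps8\,r^{-3}.
\end{equation}
In particular $\nu(r)>0$, by \eqref{eq:order}. Since $\nu$ is non-increasing, it remains to prove that $r>\eps^3$.

\smallskip
\noindent{\bf Step 2.} Assume that $r\le\eps^3$. Lemma \ref{lem:count} gives $m(r)\le Cr^{-3}$, and so by Lemma \ref{lem:shell},
$$
W_\delta(r)\le\big(\eps^2+C\delta+C\delta^{-2}r^2\big)r^{-7}\le C\eps^2r^{-7}.
$$
The function $f_{2r,2\delta r}^2-f_{r,\delta r}^2$ vanishes for $|x|\ge3r$ and is at most $g_{r,\delta r}^2$. Using \eqref{eq:last}, and then \eqref{eq:pauli} for the density matrix $g_{r,\delta r}\gamma_0g_{r,\delta r}$, we find
\begin{align*}
\frac78\,\eps r^{-3}<z_\delta(r)-z_\delta(2r)&\le\int_{|x|<3r}g_{r,\delta r}^2\,\rho_0\\
&\le C\big(r^2W_\delta(r)\big)^{3/5}\le C\eps^{6/5}r^{-3}.
\end{align*}
The last constant does not depend on $\eps$. We therefore reach a contradiction once $\eps$ is fixed small enough.
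\end{proof}

\section{Proof of the ionization bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $N\le Z$, so let $N>Z$. If $Z<1$, then $N\le C$ by Corollary \ref{cor:rough}. If $Z\ge1$, let $R$ be the universal radius of Lemma \ref{lem:positive}. Since $\nu(R)>0$, Lemma \ref{lem:count} applies and gives
\[
N-Z=m(R)-\nu(R)\le m(R)\le CR^{-3}.\qedhere
\]
\end{proof}

\end{document}
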